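# Quasi Phase Transitions and Energy Gap of a Large Trapped Mott Insulator

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the one-dimensional Bose-Hubbard model with $2L+1$ sites, integer filling and a parabolic trap, in the limit of large $L$ at fixed, small $J/U$. For every fixed $n$ we locate the $n$-th *quasi* phase transition induced by the trap, and prove that it is exponentially sharp in $L$. The transitions lie above the exact Mott gap of the homogeneous lattice by amounts of order $L^{-2/3}$, set by the zeros of the Airy function. They come in pairs separated by the oscillation frequency of a dressed particle, which is of order $1/L$. After an odd number of transitions the energy gap is exponentially small, and after an even number we determine it asymptotically. We also derive the amplitude, envelope and temperature dependence of the fringes in the momentum distribution. The proofs use no expansion truncated in $J/U$ and no cutoff on the site occupation.

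## I. INTRODUCTION

The Mott insulator predicted for lattice bosons [1] is realized in optical lattices together with a confining potential [2], which produces coexisting insulating and superfluid domains [3,4]. Pupillo, Tiesinga and Williams [5] asked how these domains first appear when a trap of depth $\epsilon$ is applied to a commensurately filled chain. For nine sites they found abrupt rearrangements, called *quasi* phase transitions, in which atoms move from the ends to the center. Their model of six Fock states places the first two at $\epsilon=U$ and $\epsilon=UL^2/(L^2-1)$. It gives a nearly degenerate pair of "cat" states between them, and a gap of order $J$ afterwards. The model needs $J$ to be small compared with the offset $U/L^2$ between central sites, so it does not describe long chains at fixed $J/U$.

Later work on long chains relies mainly on free fermions. This description is exact for hard-core bosons [6,7], and extended fermionization applies it approximately to each layer of a soft-core system [8]. Campostrini and Vicari developed a trap-size scaling theory [9]. They derived it for hard-core bosons and supported its universality by renormalization-group arguments and numerics. Airy scaling at the edge of interacting systems is discussed in Ref. [10]. Rigorous results cover the homogeneous Mott phase [11], gaps and quasiparticles of weakly coupled lattices [12–14], and the ground-state energy of the dilute continuum gas [15]. We know of no earlier derivation, with controlled errors, of the transition points or the gap of a long trapped chain at finite $U$.

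In this paper we give one. The difficulty is that the transitions are only $1/L$ apart, while perturbation theory of any fixed order leaves an error that does not decrease with $L$. Moreover, the trap closes the gap on which the stability theorems [12–14] rely. We first construct a dressed basis in which the Mott state and its single excitations decouple to all orders, and use it to define the parameters of the homogeneous lattice. We then state the result for the trapped lattice and prove it by comparison with free fermions. Finally we treat the momentum distribution at zero and finite temperature.

## II. THE BOSE-HUBBARD HAMILTONIAN

### A. Model and conventions

As in Ref. [5], the chain has open ends, sites $x=-L,\dots,L$, and $N=qM$ atoms, where $M=2L+1$ and $q\ge1$ is an integer. The Hamiltonian is

$$H=-J\sum_x\big(a_x^\dagger a_{x+1}+a_{x+1}^\dagger a_x\big)+\sum_x\Big[\frac U2n_x(n_x-1)+v_xn_x\Big],\qquad v_x=\epsilon\frac{x^2}{L^2},$$

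with $J>0$. It commutes with the reflection $I$, whose even and odd eigenstates are called gerade and ungerade.

We set $U=1$ and $d_x=n_x-q$. At fixed $N$ the on-site terms equal $\sum_x(d_x^2/2+v_xd_x)$ plus a constant. A site is *excited* if $d_x\ne0$. The *vacuum* of a set $Z$ of sites has no excited site, and the *charge* of $Z$ is $Q_Z=\sum_{x\in Z}d_x$.

Throughout, $J$ is smaller than a positive constant $J_0(q)$. Constants $C$ depend only on $q$. Constants $c>0$, and the constants in error terms that decay with $L$, may also depend on $J$ and on the number of transitions considered.

### B. Dressed basis

For an operator $V$ acting on an interval $Z$, define

$$K_Z=1+\sum_{x\in Z}d_x^2,\qquad \|V\|_Z=\|K_Z^{-1/2}VK_Z^{-1/2}\|.$$

Let $P_Z^0,P_Z^1,P_Z^2$ project on $K_Z=1$, $K_Z=2$ and $K_Z\ge3$. Write $V^d=\sum_jP_Z^jVP_Z^j$ and $V^o=V-V^d$. If $V$ and $V^\dagger$ annihilate the vacuum of $Z$, then

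$$|\langle\phi|V|\psi\rangle|\le2\|V\|_Z\,\langle\phi|K_Z-1|\phi\rangle^{1/2}\langle\psi|K_Z-1|\psi\rangle^{1/2}.\tag{1}$$

Let $T_Z$ be the hopping term of $H$ if $Z$ is a bond, and zero otherwise. Then $\|T_Z\|_Z\le CJ$. We write $\operatorname{osc}_Z$ for the largest difference between values of a function on $Z$.

**Lemma 1.** *Let $0\le\epsilon\le9/8$. There are a length $r_*\le L/50$, proportional to $L$, and a real, number-conserving unitary $W$ commuting with $I$, such that for $N=qM$*

$$W^\dagger HW=\text{const}+H'+O(e^{-cL}),\qquad H'=\sum_x\Big(\frac{d_x^2}2+v_xd_x\Big)+\sum_{2\le|Z|\le r_*}D_Z .\tag{2}$$

*Each $D_Z$ is a real symmetric operator on the interval $Z$. It conserves charge, commutes with the $P_Z^j$, annihilates the vacuum of $Z$, and satisfies*

$$\|D_Z-T_Z^d\|_Z\le CJ^2e^{-2|Z|},\qquad\|\partial_\epsilon D_Z\|_Z\le CJ^2e^{-2|Z|}\operatorname{osc}_Z(x^2/L^2).\tag{3}$$

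*At $\epsilon=0$ the family $D_Z$ is translation invariant and independent of $L$.*

The proof uses a flow equation in the sense of Refs. [16,17]. Convergent local schemes that decouple the vacuum are given in Refs. [13,14], from which we take the use of intervals, energy-weighted norms and a decreasing decay rate. Here the single excitations must also be decoupled, in the presence of the trap.

*Proof.* **The generator.** Given charge-conserving operators $V_Z$, put $H_Z=(K_Z-1)/2$ and

$$A_Z=\sum_{j=0,1}\Big[(H_Z-\tfrac j2)^{-1}P_Z^2V_ZP_Z^j-P_Z^jV_ZP_Z^2(H_Z-\tfrac j2)^{-1}\Big]$$

for $|Z|\le r_*$, with $A_Z=0$ for longer intervals. Charge conservation excludes matrix elements between $P_Z^0$ and $P_Z^1$. Hence for $|Z|\le r_*$

$$[A_Z,H_Z]=-V_Z^o,\qquad\|K_Z^{1/2}A_ZK_Z^{1/2}\|\le C\|V_Z^o\|_Z.$$

If $Z=S\cup X$, then $K_X\le K_SK_{Z\setminus S}$, and $K_{Z\setminus S}\le K_Z$ commutes with $A_S$. Therefore $\|K_X^{1/2}A_SK_Z^{-1/2}\|\le\|K_S^{1/2}A_S\|$, and likewise for the adjoint. For any operator $V$ on $X$ this gives

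$$\|[A_S,V]\|_{S\cup X}\le C\|V_S^o\|_S\,\|V\|_X.\tag{4}$$

Starting from $V_Z(0)=T_Z$, we solve

$$\frac{dV_Z}{ds}=\Big[A_Z,\;H_Z+\sum_{x\in Z}v_xd_x\Big]+\sum_{\substack{S\cup X=Z\\S\cap X\ne\emptyset}}[A_S,V_X].\tag{5}$$

With $A=\sum_ZA_Z$, $dW/ds=-WA$ and $W(0)=1$, the operators $V_Z(s)$ replace the hopping terms in $W^\dagger HW$.

**Convergence.** Since $A_Z$ conserves charge, a constant may be subtracted from $v_x$ in Eq. (5). The trap commutator is then off-diagonal and, by Eq. (4), has norm at most $C(\operatorname{osc}_Zv)\|V_Z^o\|_Z$. Choose $\eta>0$ so that this is at most $\|V_Z^o\|_Z/2$ when $\operatorname{osc}_Zv\le\eta$. Set $r_*=\lfloor L\min(\eta/8,1/50)\rfloor$, so that $\operatorname{osc}_Z(x^2/L^2)\le\eta/4$ for $|Z|\le r_*$.

Let $o_r$ and $p_r$ be the maxima of $\|V_Z^o\|_Z$ and $\|V_Z^d\|_Z+\|V_Z^o\|_Z$ over intervals of length $r$. For $\kappa\ge1$ define

$$F=\sum_re^{\kappa r}p_r,\qquad F'=\sum_rre^{\kappa r}p_r,\qquad\Theta=\sum_{r\le r_*}e^{\kappa r}o_r.$$

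For $|Z|=r$, the last sum in Eq. (5) has four kinds of terms.

1. *$S=Z$, diagonal parts of $V_X$.* Vacuum expectation values drop out of the commutator. After they are removed, Eq. (1) and the Cauchy-Schwarz inequality bound the norm of the whole sum over $X\subset Z$ by $4\sum_bbp_b$. These terms contribute at most $Co_rF$, and only for $r\le r_*$.
2. *$S=Z$, off-diagonal parts.* There are at most $r$ positions for each length of $X$, giving $Crp_r\Theta$.
3. *$X=Z\ne S$.* These also give $Crp_r\Theta$.
4. *Neither interval equals $Z$.* For given lengths $a,b$ there are at most two pairs, and $r<a+b$. After summation with the weight $e^{\kappa r}$ they give $C\Theta F$.

The weighted sum is thus at most $C_1\Theta F'$, and the upper derivative of $F$ obeys

$$\dot F\le-\tfrac12\Theta+(C_1\Theta+\dot\kappa)F'.$$

Choose $\kappa(0)=4$ and $\dot\kappa=-C_1\Theta$. Then

$$F(s)+\frac12\int_0^s\Theta\,ds'\le F(0)\le CJ,\qquad\kappa\ge4-CJ\ge3.\tag{6}$$

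The flow therefore exists for all $s$. The derivatives of $V_Z$ and $W$ are integrable, so both converge, and $V_Z^o(\infty)=0$ for $|Z|\le r_*$. Let $D_Z$ be $V_Z(\infty)$ minus its vacuum expectation value. Longer intervals contribute $O(e^{-cL})$, because $K_Z\le CL^2$ at fixed $N$.

**The bounds (3).** Only the last sum in Eq. (5) changes $V_Z^d$. At the fixed rate $\kappa=2$ its weighted norm is at most $CJ\Theta$, by Eq. (6). Integration gives the first bound.

The equations for the subintervals of $Z$ form a closed system that involves only differences of $v_x$ within $Z$. This proves the last statement of the lemma. Our estimates did not use hermiticity, so they hold for this system on the complex disc $|\epsilon|\operatorname{osc}_Z(x^2/L^2)\le\eta$, whose radius is at least 4. There $D_Z$ is a bounded limit of analytic functions of $\epsilon$. Cauchy's estimate gives the second bound. ∎

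## III. HOMOGENEOUS LATTICE

Let $t_Z^\sigma(x,x')$ be the matrix of $D_Z$ between states with a single excited site of charge $\sigma=\pm1$. Using the homogeneous operators on all intervals of the integers, define

$$\omega_\sigma(k)=\frac12+\sum_xe^{ikx}\sum_{Z\ni0,x}t_Z^\sigma(0,x)\Big|_{\epsilon=0},\qquad\Delta=\omega_+(0)+\omega_-(0),\qquad t_\sigma=\tfrac12\omega_\sigma''(0).$$

The functions $\omega_\sigma$ are even and analytic. By Eq. (3), with $U$ restored,

$$\Delta=U-2(2q+1)J+O(J^2/U),\qquad t_+=(q+1)J+O(J^2/U),\qquad t_-=qJ+O(J^2/U).$$

These quantities have a meaning independent of the construction. At $\epsilon=0$ the flow needs no cutoff $r_*$. The single excitations of charge $\sigma$ then span an invariant subspace, and by Eq. (1) the other states of that charge lie above $3/2-CJ$. On this subspace the Hamiltonian is the Toeplitz matrix with symbol $\omega_\sigma$, up to boundary terms. Step 3 in Sec. IV B shows that the boundary terms are dominated by the kinetic energy, so they bind no state.

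Thus $\omega_\pm$ are the exact particle and hole bands, and $1/(2t_\pm)$ are their effective masses. The constant $\Delta$ is the usual Mott gap, the limit of $E(N+1)+E(N-1)-2E(N)$ for the ground-state energies $E(N)$. Its series expansion is known [18].

## IV. INHOMOGENEOUS LATTICE

### A. Transition points and energy gap

Let $-z_1>-z_2>\cdots$ be the zeros of the Airy function, so that $z_1\approx2.338$. Let $Q_c$ be the charge of the sites $|x|\le L/2$, and let $E_{gap}$ be the difference between the two lowest eigenvalues of $H$. Put

$$\Omega=2\sqrt{t_+\Delta}\,/L.$$

**Theorem 1.** *Fix $0<J<J_0(q)$ and an integer $n_*\ge1$. For all large $L$ there are trap depths $\Delta<\epsilon_1<\dots<\epsilon_{n_*+1}$ with the following properties.*

*(a) Positions:*

$$\epsilon_n=\Delta+z_{\lceil n/2\rceil}\,(4t_-\Delta^2)^{1/3}L^{-2/3}+O(L^{-1}),\tag{7}$$

$$\epsilon_{2m}-\epsilon_{2m-1}=\Omega\,[1+O(L^{-1/2})].\tag{8}$$

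*(b) Sharpness. For $\epsilon_n+e^{-cL}\le\epsilon\le\epsilon_{n+1}-e^{-cL}$, the ground state has $|\langle Q_c\rangle-n|\le CJ$. This also holds with $n=0$ for $0\le\epsilon\le\epsilon_1-e^{-cL}$.*

*(c) Odd phases. For odd $n$ and $\epsilon_n\le\epsilon\le\epsilon_{n+1}$, $E_{gap}=O(e^{-cL})$. In the range of (b) the ground state is gerade and the first excited state is ungerade.*

*(d) Even phases. For even $n\ge2$ and $\epsilon_n\le\epsilon\le\epsilon_{n+1}$,*

$$E_{gap}=\min\{\epsilon-\epsilon_n,\ \epsilon_{n+1}-\epsilon,\ \Omega\}\,[1+O(L^{-1/2})]+O(e^{-cL}).\tag{9}$$

*For $\Delta\le\epsilon\le\epsilon_1$ the same formula holds with the minimum replaced by $\epsilon_1-\epsilon$. For $0\le\epsilon\le\Delta$, $E_{gap}\ge cL^{-2/3}$.*

Each transition adds a particle to an oscillator level at the center, and a hole to an Airy level at one end. The two ends are filled alternately, which explains the pairs. The rest of this section proves the theorem.

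### B. Effective model

Let $3/4\le\epsilon\le9/8$. Cut the chain at $\pm L/2$ into a central block and two outer blocks. By symmetry only the right outer block needs discussion. Table I assigns parameters to each block $B$.

**TABLE I.** Charge $\sigma$ of the low-energy excitations, chemical potential $\mu$, potential $w$, length scale $\ell$, and eigenvalues $\theta_j$ of $-t_\sigma\partial^2+w$. In the right block $y=L+1-x$, with a Dirichlet condition at $y=0$.

| Block | $\sigma$ | $\mu$ | $w_x$ | $\ell$ | $\theta_j$ |
|---|---|---|---|---|---|
| center | $+1$ | $\omega_+(0)$ | $\epsilon x^2/L^2$ | $L^{1/2}$ | $(2j-1)\sqrt{t_+\epsilon}/L$ |
| right | $-1$ | $\epsilon-\omega_-(0)$ | $2\epsilon y/L$ | $L^{1/3}$ | $z_j(4t_-\epsilon^2/L^2)^{1/3}$ |

The block Hamiltonian is

$$H_B=\sum_{x\in B}e_x(d_x)+\sum_{Z\subset B}D_Z,\qquad e_x(d)=\frac{d^2}2+(v_x-\mu)d.$$

Call an excited site *soft* if $d_x=\sigma$, and *hard* otherwise. We have $v_x\le9/32$ in the center, $0\le\epsilon-v_x\le27/32$ outside, and $|\omega_\pm(0)-1/2|\le CJ$. It follows that $e_x(d)\ge d^2/8$ on hard sites. Define

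$$G=\sum_{x\text{ hard}}d_x^2,\qquad H_{\rm hard}=\sum_{x\text{ hard}}e_x(d_x)\ge G/8 .$$

Let $\nu_x$ project on $d_x=\sigma$, and let

$$c_x=\prod_{x'<x}(-1)^{\nu_{x'}}\,|0\rangle\langle\sigma|_x .$$

For a fixed configuration of hard sites, the $c_x$ are fermion operators on the other sites and vanish on the hard ones. For a matrix $h$ write $\widehat h=\sum h(x,x')c_x^\dagger c_{x'}$. This map preserves inequalities.

Let $\mathcal L$ be the Dirichlet lattice Laplacian of $B$, with $\langle f|\mathcal L|f\rangle=\|\nabla f\|^2$ for $f$ extended by zero. The effective model is

$$\mathcal R_B=\widehat{h_0}+H_{\rm hard},\qquad h_0=t_\sigma\mathcal L+w.$$

**Lemma 2.** *For large $L$, $H_B\ge\frac23\mathcal R_B$. For fixed $m\ge1$ and $j$, the $j$-th eigenvalue of $H_B$ at charge $\sigma m$ equals the $j$-th smallest sum of $m$ distinct numbers $\theta_i$, up to $O(\ell^{-3})$.*

The levels are of order $\ell^{-2}$, so the relative error is $O(1/\ell)$. This is the size of the correction predicted in Ref. [9].

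*Proof.* **Step 1: free levels.** Let $\lambda_j$ be the eigenvalues of $h_0$. Sample the Hermite or Airy eigenfunctions at the lattice sites. The resulting vectors are asymptotically orthonormal and negligible at the cuts. By Taylor's formula they solve the lattice equation up to $O(\ell^{-4})$. Hence $\lambda_j\le\theta_j+O(\ell^{-4})$.

Conversely, the piecewise linear interpolation $g$ of a lattice function $f$ satisfies

$$\int|g'|^2=\|\nabla f\|^2,\qquad\int|g|^2=\|f\|^2-\tfrac16\|\nabla f\|^2,\qquad\int w|g|^2\le\langle f|w|f\rangle+CL^{-2}\|f\|^2.$$

The min-max principle gives the opposite inequality, so $\lambda_j=\theta_j+O(\ell^{-4})$.

Let $f$ be a real normalized eigenvector with eigenvalue $\lambda_j$. Then $\|\nabla f\|=O(\ell^{-1})$. Summation by parts gives $\langle wf|\mathcal Lf\rangle\ge-\epsilon/L^2$, because $w\ge0$ and its second difference is at most $2\epsilon/L^2$. Taking the scalar product of the eigenvalue equation with $wf$ then shows $\|wf\|=O(\ell^{-2})$, and so $\|\mathcal Lf\|=O(\ell^{-2})$. We apply the inequality $\|g\|_\infty^2\le\|g\|^2/|B|+2\|g\|\|\nabla g\|$ to $f$ and to $\nabla f$, and obtain

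$$\|wf\|+\|\mathcal Lf\|=O(\ell^{-2}),\qquad\|f\|_\infty^2=O(\ell^{-1}),\qquad\|\nabla f\|_\infty^2=O(\ell^{-3}).\tag{10}$$

**Step 2: interactions.** Let $h=e_x(\sigma)+\sum_{Z\subset B}t_Z^\sigma$ be the exact Hamiltonian of one soft excitation. Then

$$H_B=\widehat h+H_{\rm hard}+\sum_{Z\subset B}\Xi_Z,\qquad\Xi_Z=D_Z-\widehat{t_Z^\sigma}.$$

By Lemma 1, the symmetric operator $\Xi_Z$ annihilates the vacuum of $Z$ and every state of $Z$ whose only excitation is one soft site. Let $Y_Z$ project on the remaining states, and let $G_Z$ be the part of $G$ in $Z$. Then

$$K_ZY_Z\le(2+|Z|)\Big(G_Z+\sum_{x<x'\in Z}\nu_x\nu_{x'}\Big).$$

The part of $\Xi_Z$ that comes from $D_Z-T_Z^d$ lies between $\pm CJ^2|Z|e^{-2|Z|}K_ZY_Z$.

The part that comes from $T_Z^d$ acts on a bond and has norm $\|\cdot\|_Z$ at most $CJ$. Its expectation value in the state with two soft sites is zero. By the Cauchy-Schwarz inequality it lies between $\pm C(J^{3/2}\nu_x\nu_{x+1}+J^{1/2}G_Z)$. Summing over $Z$,

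$$\pm\sum_Z\Xi_Z\le CJ^{3/2}\mathcal C+CJ^{1/2}G,\qquad\mathcal C=\sum_{x<x'}e^{-(x'-x)}\nu_x\nu_{x'}.\tag{11}$$

The exclusion principle controls $\mathcal C$. Since $c_xc_{x'}=c_x(c_{x'}-c_x)$,

$$\nu_x\nu_{x'}\le(c_{x'}-c_x)^\dagger(c_{x'}-c_x)\le(x'-x)\sum_{z=x}^{x'-1}(c_{z+1}-c_z)^\dagger(c_{z+1}-c_z).$$

Therefore $\mathcal C\le C\widehat{\mathcal L}$.

**Step 3: one-body corrections.** Let $\delta_x$ be the distance from $x$ to the complement of $B$. The difference $h-h_0$ has four sources.

1. *The band is not a pure cosine.* The function $\omega_\sigma(k)-\omega_\sigma(0)-t_\sigma(2-2\cos k)$ is even and vanishes to fourth order. The terms linear in $J$ cancel, so Eq. (3) bounds it by $CJ^2(2-2\cos k)^2$. Restricted to $B$, this bound is $CJ^2$ times the sum of $\mathcal L^2$ and the projections on the two end sites.
2. *Some intervals are missing.* Those that leave $B$ contribute at most $CJ^2e^{-\delta_x}$. There is no term linear in $J$, because hopping has no diagonal element. Those longer than $r_*$ contribute $O(e^{-cL})$.
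3. *The matrices $t_Z^\sigma$ depend on the trap.* By Eq. (3) this contributes at most $CJ^2(|x|+1)/L^2\le C(w_x/\ell+\ell^{-3})$.
4. *The outer potential is not linear.* There $\epsilon-v_x=w_x-\epsilon y^2/L^2+O(\ell^{-3})$.

Hence $\pm(h-h_0)\le\beta$, where

$$\beta=CJ^2(\mathcal L^2+e^{-\delta_x})+C(w/\ell+\ell^{-3})+\epsilon y^2/L^2,$$

and the last term is present only in the outer block.

We have $\mathcal L^2\le4\mathcal L$. Also $e^{-\delta_x}\le C\mathcal L$, since $|f(x)|^2\le\delta_x\|\nabla f\|^2$. Finally $h_0\ge c\ell^{-2}$, $t_\sigma\ge J/2$, and $\epsilon y^2/L^2\le(\frac14+o(1))w$. So $\beta\le(\frac14+CJ+o(1))h_0$. Together with Step 2 this gives, for small $J$ and large $L$,

$$\pm(H_B-\mathcal R_B)\le\mathcal E\le\tfrac13\mathcal R_B,\qquad\mathcal E=\widehat\beta+CJ^{3/2}\mathcal C+CJ^{1/2}G.\tag{12}$$

This proves the first claim.

**Step 4: low levels.** At charge $\sigma m$, let $P$ project on $\mathcal R_B\le R\ell^{-2}$, with $R$ fixed. Its range has $G=0$. It is spanned by a bounded number of Slater determinants of low eigenvectors $f_i$ of $h_0$.

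By Eq. (10), $\langle f_i|\beta|f_i\rangle=O(\ell^{-3})$. In a determinant,

$$\langle\nu_x\nu_{x'}\rangle=\sum_{i<i'}\big|f_i(x)[f_{i'}(x')-f_{i'}(x)]-f_{i'}(x)[f_i(x')-f_i(x)]\big|^2 .$$

Thus $\langle\mathcal C\rangle$ is bounded by a constant times a sum of products $\|f_i\|_\infty^2\|\nabla f_{i'}\|^2=O(\ell^{-3})$. Since $\mathcal E\ge0$, taking the trace gives $\|P\mathcal EP\|=O(\ell^{-3})$.

The range of $P$, used as a trial space, gives the upper bound on the eigenvalues. For the lower bound put $P'=1-P$ and use $\mathcal E\le2P\mathcal EP+2P'\mathcal EP'$ in Eq. (12):

$$H_B\ge P\big(\mathcal R_B-O(\ell^{-3})\big)P+\tfrac13P'\mathcal R_BP'.$$

Choose $R$ so that $R\ell^{-2}/3$ exceeds the level in question. The min-max principle completes the proof. ∎

### C. Energy spectrum

**Joining the blocks.** Let $V_{\rm cut}$ be the sum of the $D_Z$ that cross a cut. The total charge is zero, and the chemical potentials in Table I differ by $\Delta-\epsilon$. Hence $H'$ is the member $\tau=1$ of the family

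$$H_\tau=\sum_BH_B+(\Delta-\epsilon)Q_c+\tau V_{\rm cut},\qquad0\le\tau\le1.$$

The decoupled Hamiltonian $H_{\tau=0}$ conserves the charge of each block.

From now on $\mathcal R=\sum_B\mathcal R_B$, and $G$ is summed over the blocks. Let $\Gamma$ be the set of sites within $L/10$ of a cut, and $G_\Gamma=\sum_{x\in\Gamma}d_x^2$. On $\Gamma$ we have $w_x\ge1/10$, so $\mathcal R\ge G_\Gamma/10$. Equation (1) gives $\pm V_{\rm cut}\le CJG_\Gamma$. Lemma 2 then yields

$$H_\tau\ge\tfrac12\mathcal R+(\Delta-\epsilon)Q_c.\tag{13}$$

**Shallow traps.** The vacuum is an eigenstate of $H'$ with energy zero. For $0\le\epsilon\le\Delta-1/32$, subtracting $(\epsilon/2)\sum_xd_x=0$ and using Eq. (1) gives

$$H'\ge\tfrac12(1-\epsilon-CJ)\sum_xd_x^2,$$

so the gap exceeds a positive constant.

For $\Delta-1/32\le\epsilon\le\Delta$ we use Eq. (13). If $Q_c\ge1$, an outer block is excited and $\mathcal R\ge cL^{-2/3}$. If $Q_c\le0$, every configuration other than the vacuum has $G\ge\max(1,|Q_c|)$, and the right side of Eq. (13) is at least $1/32$. This proves the last statement of (d).

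**The cuts are exponentially weak.** It remains to treat the window $\Delta\le\epsilon\le\Delta+s_0L^{-2/3}$. We fix $s_0$ large enough that the window contains the values (7) for $n\le n_*+1$.

The charge $Q_c$ is at most $G$ plus the number of soft sites in the outer blocks. Only a bounded number of outer levels $\lambda_j$ lie below $4s_0L^{-2/3}$, and each holds at most one fermion. Equation (13) therefore implies

$$H_\tau\ge\tfrac14\mathcal R-O(L^{-2/3}).\tag{14}$$

We now use a weighted estimate of Agmon type [19]. Let $\psi$ be a normalized eigenvector of $H_\tau$ with eigenvalue $E\le O(L^{-2/3})$. Let $\rho$ be the distance from the cuts to the nearest excited site. Put $\Phi=\max(L/20-\rho,0)$ and $\phi=e^\Phi\psi$.

The operator $D_Z$ connects only configurations that agree outside $Z$ and are both excited in $Z$. Among such configurations $\Phi$ varies by at most $|Z|$, and it is constant unless $Z\subset\Gamma$. Thus $\|e^\Phi D_Ze^{-\Phi}\|_Z\le e^{|Z|}\|D_Z\|_Z$. Equations (1), (3) and (14) give

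$$0=\operatorname{Re}\langle\phi|e^\Phi(H_\tau-E)e^{-\Phi}|\phi\rangle\ge\big(\tfrac1{40}-CJ\big)\langle\phi|G_\Gamma|\phi\rangle-O(L^{-2/3})\|\phi\|^2.$$

Since $\Phi=0$ where $G_\Gamma=0$, we also have $\|\phi\|^2\le1+\langle\phi|G_\Gamma|\phi\rangle$. Hence $\|\phi\|^2\le2$, and

$$\text{Prob}_\psi(\rho\le L/40)\le2e^{-L/20}.\tag{15}$$

As $r_*\le L/50$, it follows that $\|V_{\rm cut}\psi\|=O(e^{-cL})$.

By Lemma 2 the three lowest eigenvalues of $H_{\tau=0}$ are $O(L^{-2/3})$. The Hellmann-Feynman formula and continuity in $\tau$ show that each changes by $O(e^{-cL})$ between $\tau=0$ and $\tau=1$. Moreover, the corresponding eigenvectors of $H_{\tau=0}$ solve the eigenvalue equation of $W^\dagger HW$ up to $O(e^{-cL})$.

**Level crossings.** By Eq. (14), the low levels of $H_{\tau=0}$ have block charges $(-m_l,n,-m_r)$, where $m_l,m_r\ge0$ and $n=m_l+m_r$ is bounded. Let $E_+(n)$ and $E_-(m)$ be the lowest energies of the central and outer blocks, with $E_\pm(0)=0$. The lowest level of such a sector is

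$$E_-(m_l)+E_-(m_r)+E_+(n)+(\Delta-\epsilon)n.$$

Lemma 2 gives

$$\alpha_m\equiv E_-(m)-E_-(m-1)=z_m(4t_-\epsilon^2)^{1/3}L^{-2/3}+O(L^{-1}),$$

$$\pi_n\equiv E_+(n)-E_+(n-1)=(2n-1)\sqrt{t_+\epsilon}/L+O(L^{-3/2}).$$

The $\alpha_m$ increase in steps of at least $cL^{-2/3}$. At given $n$ the minimum is therefore attained at $\{m_l,m_r\}=\{\lceil n/2\rceil,\lfloor n/2\rfloor\}$, and other divisions cost at least $cL^{-2/3}$ more. The minima for $n$ and $n-1$ differ by

$$g_n(\epsilon)=\Delta-\epsilon+\alpha_{\lceil n/2\rceil}+\pi_n,\qquad\text{with}\quad g_{n+1}-g_n\ge c/L.$$

We also need the slope of $g_n$. Table I, together with Eqs. (1) and (3), gives

$$\pm\partial_\epsilon H_B\le C\mathcal R_B+\frac CL\sum_{x\in B}d_x^2,\qquad\sum_{x\in B}d_x^2\le|Q_B|+2G.$$

Since $\mathcal R_B\le\frac32H_B$, we find $\partial_\epsilon E_\pm=O(L^{-2/3})$, and so $g_n'=-1+O(L^{-2/3})$.

Define $\epsilon_n$ as the unique zero of $g_n$ in the window. Equation (7) follows at once. In $g_{2m}-g_{2m-1}=\pi_{2m}-\pi_{2m-1}$ the hole energies cancel exactly, including their $O(1/L)$ errors. This gives Eq. (8).

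For $\epsilon_n<\epsilon<\epsilon_{n+1}$ the ground space of $H_{\tau=0}$ has $Q_c=n$. Its lowest excitations are of three kinds:

- A change of $n$ costs $-g_n$ or $g_{n+1}$. These equal $\epsilon-\epsilon_n$ and $\epsilon_{n+1}-\epsilon$, up to a factor $1+O(L^{-2/3})$.
- An excitation of the central block costs $\Omega[1+O(L^{-1/2})]$ for $n\ge1$, by Lemma 2.
- An excitation or unequal redistribution of the holes costs at least $cL^{-2/3}$.

For $n=0$ only the change to $n=1$ matters, since exciting a neutral block costs a positive constant. The ground space has dimension one for even $n$ and two for odd $n$. The exponential comparison with $H$ now proves (d) and the bound in (c).

### D. Inversion symmetry and observables

In the range of (b), the ground space of $H_{\tau=0}$ is separated from the other levels by at least $e^{-cL}/2$. Take the constant $c$ in (b) smaller than half of the rate in the error terms above. The corresponding spectral subspace of $W^\dagger HW$ is then exponentially close to this ground space. For $\epsilon\le\Delta$ it is exponentially close to the vacuum.

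For odd $n$, the ground space is spanned by a state $|r\rangle$ with the extra hole on the right and by $|l\rangle=I|r\rangle$. The two lowest eigenstates of $H$ are therefore exponentially close to

$$W(|l\rangle\pm|r\rangle)/\sqrt2.\tag{16}$$

One is gerade and the other ungerade. The ground state has positive Fock amplitudes by the Perron-Frobenius theorem, so it is the gerade one. This completes (c).

Finally, $[A_S,Q_c]$ vanishes unless $S$ crosses a cut. At most $2r$ intervals of length $r$ do so. For each of them $|Q_{S\cap\{|x|\le L/2\}}|\le(rK_S)^{1/2}$, so the commutator has norm at most $Cr^{1/2}o_r$. By Eq. (6),

$$\|W^\dagger Q_cW-Q_c\|\le\int_0^\infty\|[A,Q_c]\|\,ds\le CJ.$$

This proves (b), and with it Theorem 1. ∎

## V. MOMENTUM DISTRIBUTION

### A. Fringes and finite temperature

Reference [5] proposed to detect the first cat phase through oscillations of

$$n(k)=\frac1M\sum_{x,x'}e^{ik(x-x')}\langle a_x^\dagger a_{x'}\rangle,$$

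and observed that they disappear at temperatures above the gap. To describe them in a long chain, put

$$\xi=\Big(\frac{t_-L}{2\Delta}\Big)^{1/3},\qquad\mathcal A(p)=\frac1{|\mathrm{Ai}'(-z_1)|}\int_0^\infty\mathrm{Ai}(s-z_1)\,e^{-ips}\,ds.$$

**Theorem 2.** *Let $\epsilon$ lie in the middle half of $[\epsilon_1,\epsilon_2]$, and let $0\le k_BT\le L^{-3}$. Let $\bar n(k)$ be the momentum distribution of the equal mixture of the two lowest eigenstates. Uniformly for $|k|\le\pi$, the thermal distribution is*

$$n_T(k)=\bar n(k)+\frac{q\xi}M\tanh\!\Big(\frac{E_{gap}}{2k_BT}\Big)\Big\{\operatorname{Re}\big[e^{2ik(L+1)}\mathcal A(k\xi)^2\big]+\zeta(k)\Big\}+O(e^{-cL}),\tag{17}$$

*where $|\zeta(k)|\le CJ+o(1)$ as $L\to\infty$.*

The fringes have an amplitude of order $L^{-2/3}$ and an envelope of width $L^{-1/3}$. By Theorem 1(c), they survive only at temperatures exponentially small in $L$.

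### B. Derivation

**Thermal weights.** The third level lies at least $c/L$ above the ground state, and the Hilbert space has dimension at most $e^{CL}$. All states but the lowest two thus have total weight $O(e^{-cL})$. The weights of the lowest two give the hyperbolic tangent. By Eq. (16), it multiplies the real part of the matrix element of the dressed operator $n(k)$ between $\langle l|$ and $|r\rangle$.

**Dressed operators.** Write $W^\dagger a_xW=\sum_{Z\ni x}b_{x,Z}$. The terms obey

$$\dot b_{x,Z}=\sum_{S\cup X=Z,\ S\cap X\neq\emptyset}[A_S,b_{x,X}],$$

and $b_{x,\{x\}}=a_x$ at all times. At most $2r|X|$ intervals of length $r$ meet $X$. For $\kappa'\le2$, Eq. (4) therefore bounds the growth of $\sum_Ze^{\kappa'|Z|}\|b_{x,Z}\|_Z$ by $C\Theta\sum_X|X|e^{\kappa'|X|}\|b_{x,X}\|_X$. The choice $\kappa'(0)=2$, $\dot\kappa'=-C\Theta$ cancels this growth and keeps $\kappa'\ge3/2$. Integrating once more, at the fixed rate 1, gives

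$$\sum_{Z\ne\{x\}}e^{|Z|}\|b_{x,Z}\|_Z\le CJ.\tag{18}$$

Intervals longer than $L/50$ can thus be dropped with an exponentially small error.

**The matrix element.** The state $|r\rangle$ is a product of the left vacuum, one central particle, and one right hole. Its occupied orbitals are the lowest eigenvectors of the matrices $h$, because all other states of the same block charges have $G\ge1$. Call the hole orbital $f$. The central orbital is nondegenerate and close to a Gaussian, hence even.

A term $\langle l|b_{x,Z}^\dagger b_{x',Z'}|r\rangle$ vanishes unless one interval contains the right hole and the other the left hole. If either interval also meets the central block, the term is exponentially small by Eq. (15). In the remaining terms charge conservation places $Z$ on the right and $Z'$ on the left, and the matrix element factorizes. Their sum is $\tilde u(k)^2/M$, where

$$\tilde u(k)=\sum_xe^{ikx}u(x),\qquad u(x)=\sum_Z\langle\text{vac}|b_{x,Z}^\dagger|f\rangle .$$

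Here $Z$ runs over the retained intervals in the right block. The term $Z=\{x\}$ equals $\sqrt q\,f(x)$. Every other term involves only the values of $f$ in $Z$, so Eq. (18) gives

$$\|u-\sqrt qf\|_1\le CJ\|f\|_1.\tag{19}$$

**The hole orbital.** Let $f_0$ be the normalized vector proportional to $\mathrm{Ai}(y/\xi-z_1)$. It obeys the estimates (10). By Steps 1 and 3 of Lemma 2, $\langle f_0|h|f_0\rangle$ exceeds the lowest eigenvalue of $h$ by $O(\ell^{-3})$. The next eigenvalue is higher by at least $c\ell^{-2}$.

The component $f^\perp$ of $f_0$ orthogonal to $f$ therefore has $\|f^\perp\|^2=O(1/\ell)$ and $\langle f^\perp|h|f^\perp\rangle=O(\ell^{-3})$. Since $h\ge\frac23w$,

$$\sum_y(1+y/\ell)\,|f^\perp(y)|^2=O(1/\ell).$$

The Cauchy-Schwarz inequality gives $\|f^\perp\|_1=O(\sqrt{\ln L})$. With a suitable sign of $f$, it follows that $\|f-f_0\|_1=o(\xi^{1/2})$ and $\|f\|_1\le C\xi^{1/2}$.

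Finally,

$$\sum_xe^{ikx}f_0(x)=\xi^{1/2}e^{ik(L+1)}[\mathcal A(k\xi)+o(1)]$$

uniformly for $|k|\le\pi$. For bounded $k\xi$ this is a Riemann sum. For large $k\xi$, summation and integration by parts bound both the sum divided by $\xi^{1/2}$ and $\mathcal A(k\xi)$ by $C/|k\xi|$. Combining this with Eq. (19) proves Eq. (17). ∎

## VI. CONCLUSIONS

We have determined any fixed number of quasi phase transitions of a long trapped Bose-Hubbard chain at finite interaction, together with the gap between them. The results differ from an extrapolation of the six-state model of Ref. [5] in three ways:

- The first transition tends to the exact Mott gap $\Delta$ rather than to $U$, with an Airy correction of order $L^{-2/3}$.
- The second follows at a distance $\Omega\propto1/L$ rather than $U/L^2$.
- After the second, the gap rises only to $\Omega$, rather than to a value of order $J$.

The cat phase found there for nine sites recurs after every odd transition that we consider. Lemma 2 also shows that the fermionic levels used in Refs. [8,9] become exact for dilute particles and holes at finite $U$, once the exact band edges and masses are used.

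The results have limits. The constant $J_0(q)$ is positive but has not been computed. The asymptotic formulas are useful when the hole extends over many sites, that is, for $L\gg U/J$. They are thus complementary to Ref. [5]. The splitting of the cat states is bounded only from above, and transitions whose index grows with $L$ are not treated.
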